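\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\kA}{\mathcal{A}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\kH}{\mathcal{H}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\kO}{\mathcal{O}}
\newcommand{\kV}{\mathcal{V}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\one}{\mathbf{1}}
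\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Degenerations of elliptic $r$-matrices]{Sheaves on genus one fibrations and degenerations of elliptic $r$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burban and Kreu\ss{}ler attached an analytic family of solutions of the associative and classical Yang--Baxter equations to a relatively stable vector bundle on a genus one fibration with irreducible fibres. We extend their theorem to arbitrary fibres and to sheaves which need not be locally free, and we prove its converse: after a finite base change, every degeneration of elliptic $r$-matrices arises in this way. Over a disc, vector bundles suffice if the discriminant vanishes to order less than $12$, and this bound is sharp. We determine all trigonometric limits of elliptic $r$-matrices, and show that the same problem for rational limits contains the smoothability problem for finite commutative algebras.
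\end{abstract}

\maketitle

\section{Introduction}

Trigonometric and rational solutions of Yang--Baxter equations are often found by letting the periods of an elliptic solution tend to infinity. The outcome depends on how this is done, because a gauge transformation which becomes singular in the limit can produce a new solution. In this article we study all such limits at once.

Let $n\ge 2$, $\fa=\Mat_{n\times n}(\CC)$ and $\fg=\mathfrak{sl}_n(\CC)$. The classical Yang--Baxter equation for a function $r(x,y)$ with values in $\fg\otimes\fg$ reads
\begin{equation}\label{E:CYBE}
[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]=0,
\end{equation}
where $r^{ij}$ is evaluated at $(y_i,y_j)$. Belavin and Drinfeld \cite{BD1,BD2} divided its non-degenerate solutions into elliptic, trigonometric and rational ones. By a \emph{degeneration} we mean a holomorphic family $r_t$ of solutions, over a reduced germ $(T,0)$, which is elliptic for a dense set of $t$. We call $r_0$ its \emph{limit}.

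Polishchuk \cite{P1} obtained solutions of \eqref{E:CYBE} from simple vector bundles on curves of genus one. They are classical limits of $\fa\otimes\fa$-valued solutions $\rho(v;x,y)$ of the associative Yang--Baxter equation
\begin{equation}\label{E:AYBE}
\rho^{12}(u)\,\rho^{23}(u+v)=\rho^{13}(u+v)\,\rho^{12}(-v)+\rho^{23}(v)\,\rho^{13}(u).
\end{equation}
The main theorem of Burban and Kreu\ss{}ler \cite[Theorem 6.13]{BK} makes this construction relative. It applies to relatively stable vector bundles on a genus one fibration with a section and with reduced irreducible fibres, and it produces degenerations. We ask how far the hypotheses must be relaxed in order to obtain \emph{every} degeneration. The answer is as follows.

\begin{maintheorem}
\begin{enumerate}
\item Let $E\to T$ be a genus one fibration with a section, whose fibres may be reducible and non-reduced. Let $\kF$ be an admissible sheaf of rank $n$ on $E$ (Definition \ref{D:adm}), for instance a vector bundle which is simple on all fibres. Then $\kF$ defines an analytic family
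$$
\rho(t;v;x,y)=\frac{\one\otimes\one}{v}+\frac{P}{x-y}+\text{holomorphic terms}
$$
of unitary solutions of \eqref{E:AYBE}. Its classical limit is elliptic, trigonometric or rational according as the Weierstra\ss{} model of $E_t$ is smooth, nodal or cuspidal.
\item Conversely, after a finite surjective base change, every degeneration over an irreducible base comes from an admissible reflexive sheaf on a Weierstra\ss{} fibration.
\item A degeneration comes from a vector bundle, without base change, in each of the following cases:
\begin{itemize}
\item the limit is not rational, the base $T$ being arbitrary;
\item $T$ is a disc and the discriminant vanishes to order less than $12$.
\end{itemize}
In the first case, the degeneration is equivalent to a pull-back of one of the families \eqref{E:univ} below.
\item There is a degeneration over a disc, with discriminant of order $12$, which does not come from a vector bundle on any genus one fibration, even after a non-constant base change.
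\end{enumerate}
\end{maintheorem}

To write down the families in (3), read the indices of the matrix units $e_{ij}$ modulo $n$ and let $\bar e_{ij}$ be the traceless part of $e_{ij}$. Put $\Omega_l=\sum_i\bar e_{i,i+l}\otimes\bar e_{i+l,i}$ and $S(e_{ij})=e_{i+1,j+1}$. Let $d$ be coprime to $n$, and let $\bq=(q_i)_{i\in\ZZ/n}\in\CC^n$ be such that $q:=\prod_iq_i$ satisfies $|q|<1$. With $q_{i,l,m}=\prod_{\alpha=0}^{l-1}\prod_{\beta=0}^{m-1}q_{i+\alpha+\beta d}$, set
\begin{equation}\label{E:univ}
\begin{split}
r^d_\bq(y)={}&\sum_{l=1}^n\frac{e^{ly/n}}{e^y-1}\,\Omega_l-\bigl((1-S^d)^{-1}\otimes1\bigr)\Omega_n\\
&-\sum_{i\in\ZZ/n}\ \sum_{l,m\ge1}q_{i,l,m}\Bigl(e^{ly/n}\,\bar e_{i+md,\,i+md+l}\otimes\bar e_{i+l,\,i}\\
&\hspace{4.3cm}-e^{-ly/n}\,\bar e_{i+l,\,i}\otimes\bar e_{i+md,\,i+md+l}\Bigr).
\end{split}
\end{equation}
Here $1-S^d$ is inverted on the traceless diagonal matrices. It follows that, up to equivalence, \emph{the trigonometric limits of elliptic $r$-matrices are exactly the $r^d_\bq$ with $\bq\in\{0,1\}^n$, $\bq\ne(1,\dots,1)$.}

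The rational limits behave differently. To each commutative algebra $B$ of dimension $n$ we attach an explicit rational solution $r_B$. We prove that \emph{$r_B$ is a limit of elliptic $r$-matrices of degree one if and only if $B$ is smoothable.}

Let us indicate what was known. The description of $r$-matrices by acyclic sheaves goes back to Cherednik \cite{Ch}. It was developed by Burban and Henrich \cite{BH} and by Burban and Galinat \cite{BG}, and in the associative case by Polishchuk \cite{P3,P4}. Part (1) is a relative version of these constructions, and its proof uses the same residue arguments. Every single solution of \eqref{E:CYBE} comes from a sheaf of Lie algebras on a Weierstra\ss{} curve \cite{BG,AB,P4,Ab}, and our proof of (2) begins with the Rees construction used in \cite{P3,Ab}. These results do not say which solutions are limits of elliptic ones.

Particular limits were found by Antonov, Hasegawa and Zabrodin \cite{AHZ} and in \cite{BK,BH}. The trigonometric solutions in our list correspond to those which Polishchuk obtained from cycles of projective lines \cite{P2}; the new point is that no other solution is a limit. Formula \eqref{E:univ} is a weighted form of the sum over rectangles of Lekili and Polishchuk \cite{LP}. A similar smoothing of toric Poisson brackets appears in the work of Matviichuk \cite{Ma}.

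The article is organized as follows. Section \ref{S:YBE} brings a degeneration into a normal form. Part (1) is proved in Section \ref{S:constr}. Section \ref{S:conv} contains part (2) and the second case of (3). The first case of (3) is treated in Section \ref{S:trig}. In Section \ref{S:rat} we prove (4) and study the solutions $r_B$. Section \ref{S:sum} sums up the analytic consequences.

\medskip
\noindent\emph{Notation}. We work with complex spaces. The germ $(T,0)$ is reduced, $R=\kO_{T,0}$, and representatives of $T$ are shrunk when necessary. We write $\pr:\fa\to\fg$ for the projection along $\one$, and put $P=\sum e_{ij}\otimes e_{ji}$ and $\Omega=(\pr\otimes\pr)P$. For $r\in\fa\otimes\fa$ and $a\in\fa$ let $r\langle a\rangle=(\mathrm{id}\otimes\tr)\bigl(r\cdot(\one\otimes a)\bigr)$, so that $P\langle a\rangle=a$. The Weierstra\ss{} functions $\wp$ and $\zeta$ are taken with arbitrary invariants $(g_2,g_3)\in\CC^2$, and $\Delta=g_2^3-27g_3^2$.

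\section{Yang--Baxter equations in families}\label{S:YBE}

\begin{definition}
A \emph{family of $r$-matrices} over $T$ is a germ
$$
r(t;x,y)=\frac{\Omega}{x-y}+s(t;x,y),\qquad s:(T\times\CC^2,0)\to\fg\otimes\fg\ \text{ holomorphic},
$$
which for each $t$ satisfies \eqref{E:CYBE} and is unitary, that is, $r^{21}(y,x)=-r(x,y)$. Two families are \emph{equivalent} if they are related by
\begin{itemize}
\item a gauge transformation $r\mapsto\bigl(\Ad\phi(t,x)\otimes\Ad\phi(t,y)\bigr)r$, where $\phi$ is holomorphic with values in $\GL_n(\CC)$, and
\item a rescaling $r\mapsto\lambda\,r(t;\lambda x,\lambda y)$ with $\lambda\in R^*$.
\end{itemize}
\end{definition}

\begin{theorem}[Belavin and Drinfeld \cite{BD1,BD2}]\label{T:BD}
Near a generic point of the diagonal, an $r$-matrix is gauge equivalent to one of the form $r(x-y)$. Such a function $r(y)$ extends meromorphically to $\CC$. Its poles are simple and form a discrete subgroup $\Gamma$, and there is a homomorphism $M:\Gamma\to\Aut(\fg)$ with
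\begin{equation}\label{E:quasi}
r(y+\gamma)=(M_\gamma\otimes1)\,r(y).
\end{equation}
The solution is elliptic, trigonometric or rational according as $\Gamma$ has rank $2$, $1$ or $0$.

In the elliptic case $M$ takes values in $\PGL_n(\CC)$, and the images of a basis of $\Gamma$ lift to matrices which commute up to a primitive $n$-th root of unity. In particular, $M$ has finite image and no non-zero invariants in $\fg$. Every such pair $(\Gamma,M)$ belongs to a unique $r$-matrix.
\end{theorem}

The function $\kappa=(\tr\otimes\tr)(r^2)$ is gauge invariant. Hence it depends on $x-y$ only, and by \eqref{E:quasi} its set of poles is $\Gamma$. In the elliptic case, $\kappa-(n^2-1)\wp$ is constant.

Let $\mu:\fg\otimes\fg\to\fg$ be the Lie bracket. We call $r$ \emph{normalized} if $\mu(s(t;y,y))=0$. This normalization is taken from \cite{BD2}.

\begin{lemma}\label{L:norm}
Every family of $r$-matrices is gauge equivalent to a normalized one, and a gauge transformation between normalized families acts independently of $y$. A normalized degeneration depends on $x-y$ only.
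\end{lemma}

\begin{proof}
We have $\mu([a\otimes\one,\Omega])=2n\pr(a)$. So a gauge transformation $\phi$ replaces $m=\mu(s(t;y,y))$ by $\phi m\phi^{-1}+2n\pr(\phi'\phi^{-1})$. This proves the second claim. The first follows by solving the linear equation $\phi'=-\phi m/2n$, $\phi(t,0)=\one$.

By \eqref{E:quasi} and unitarity, an elliptic solution $r(x-y)$ is invariant under all $M_\gamma\otimes M_\gamma$. Hence its $m$ is $M$-invariant and vanishes. It follows that each elliptic member of a normalized family is a constant conjugate of such a solution. It therefore depends on $x-y$ only, and by density so do all members of a normalized degeneration.
\end{proof}

For a degeneration, the Laurent coefficients of $\kappa$ define $g_2,g_3\in R$ such that
\begin{equation}\label{E:kappa}
\kappa(t;x,y)=(n^2-1)\,\wp\bigl(x-y;g_2(t),g_3(t)\bigr)+c(t),\qquad c\in R.
\end{equation}
Indeed, this holds on a dense subset of $T$. Thus $r_t$ is elliptic exactly when $\Delta(t)\neq0$, and rational exactly when $g_2(t)=g_3(t)=0$. We call $\Delta$ the \emph{discriminant} of the degeneration.

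For any family satisfying \eqref{E:kappa}, let $\fw(r)$ be the $R$-span of the functions $\partial_y^kr(t;x,y)\langle a\rangle|_{y=0}$, where $k\ge0$ and $a\in\fg$. Their principal parts are $k!\,a\,x^{-k-1}$, so $\fw(r)$ contains exactly one element with any given $\fg$-valued principal part. Put
$$
A(r)=R[\wp,\wp']\cdot\one\ \oplus\ \fw(r)\ \subset\ \fa\otimes R\{x\}[x^{-1}].
$$

\begin{lemma}\label{L:alg}
If $r$ is a normalized degeneration, then $A(r)$ is closed under multiplication.
\end{lemma}

\begin{proof}
Let $f_1,f_2\in A(r)$. After subtracting an element of $A(r)$ from $f_1f_2$, we are left with $f=c\,x^{-1}\one+h$, where $c\in R$, $h$ is holomorphic and $\tr h(t,0)=0$. Suppose that $r_t$ is elliptic. Then $f_t$ extends meromorphically to $\CC$, has poles only in $\Gamma$, and satisfies $f_t(x+\gamma)=M_\gamma f_t(x)$. Its trace is an elliptic function, so $c(t)=0$. Since $M$ has finite image, $f_t$ is bounded. It is thus a constant $M$-invariant matrix of trace zero, that is, $f_t=0$. By density, $f=0$.
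\end{proof}

\section{Geometric associative $r$-matrix of a coherent sheaf}\label{S:constr}

A \emph{genus one fibration} will mean the following data:
\begin{itemize}
\item a proper flat morphism $p:E\to T$ whose fibres are Gorenstein curves with $H^0(\kO_{E_t})=\CC$;
\item a generator $\omega$ of the relative dualizing sheaf;
\item a section of $p$, whose image $\Sigma$ lies in the smooth locus of $p$.
\end{itemize}
There is a neighbourhood $U\cong T\times\DD$ of $\Sigma$, with a coordinate $y$ on the disc $\DD$, such that $\Sigma=\{y=0\}$ and $\omega=dy$. We use the residue theorem in this form: if $f$ is holomorphic on $E_t$ outside a compact subset of $\DD$, then $\oint f\,dy=0$ along a circle around this subset. It expresses the fact that the integral computes the trace map $H^1(\omega_{E_t})\to\CC$.

\begin{lemma}\label{L:W}
There are $g_2,g_3\in R$ such that $R[\wp,\wp']$ is the ring of functions on $E$ with poles along $\Sigma$ only. The functions $\wp,\wp'$ define a morphism $\pi$ from $E$ to the Weierstra\ss{} fibration $W$ with these coefficients, and $\pi$ is an isomorphism over a neighbourhood of the zero section.
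\end{lemma}

\begin{proof}
For $k\ge1$, duality gives $H^1(\kO_{E_t}(k\Sigma))=0$, so $p_*\kO(k\Sigma)$ is free of rank $k$. As usual, the ring in question has generators $f_2=y^{-2}+\dots$ and $f_3=-2y^{-3}+\dots$ with $f_3^2=4f_2^3-g_2f_2-g_3$. They define $\pi$, which has the stated property. The form $dy-df_2/f_3$ vanishes at $y=0$, and its product with any element of $R[f_2,f_3]$ has residue zero. All pole orders $k\ge2$ occur in this ring, so the form is zero. Hence $f_2=\wp$ and $f_3=\wp'$.
\end{proof}

We call $W$ the \emph{Weierstra\ss{} model} of $E$. If all fibres are irreducible, then $E=W$.

\begin{definition}\label{D:adm}
An \emph{admissible algebra} on $E$ is a coherent $T$-flat $\kO_E$-algebra $\kA$, together with an isomorphism $\xi:\kA|_U\to\fa\otimes\kO_U$ and an $\kO_E$-linear map $\tr:\kA\to\kO_E$ which extends the matrix trace on $U$ and satisfies $\tr(1)=n$. We require that $\kA^\circ=\ker(\tr)$ has no cohomology on any fibre. A coherent sheaf $\kF$ is \emph{admissible} if $\sEnd(\kF)$ carries such a structure.
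\end{definition}

A vector bundle $\kV$ is admissible if and only if it is simple on all fibres. This follows from Serre duality, because the sheaf $\Ad(\kV)$ of traceless endomorphisms is self-dual.

\begin{theorem}\label{T:constr}
An admissible algebra on a genus one fibration determines a germ
$$
\rho(t;v;x,y)=\frac{\one\otimes\one}{v}+\frac{P}{x-y}+\text{holomorphic terms}
$$
on $(T\times\CC^3,0)$ with the following properties.
\begin{enumerate}
\item[(a)] It satisfies \eqref{E:AYBE} and $\rho^{21}(-v;y,x)=-\rho(v;x,y)$. It is compatible with base change of $(E,\kA,\xi)$, and a change of $\xi$ acts on it by a gauge transformation.
\item[(b)] The classical limit $r=(\pr\otimes\pr)\rho|_{v=0}$ is a family of $r$-matrices. For $a\in\fg$, the function $r(t;\,\cdot\,,y)\langle a\rangle$ is the unique section of $\kA^\circ$ on $E_t$ whose only pole is a simple pole at $y$ with residue $a$.
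\item[(c)] Equation \eqref{E:kappa} holds with the coefficients of $W$. Hence $r_t$ is elliptic, trigonometric or rational according as $W_t$ is smooth, nodal or cuspidal.
\item[(d)] The algebra of sections of $\kA$ with poles along $\Sigma$ only is $A(r)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Glue the trivial line bundles on $U$ and $E\setminus\Sigma$ so that a function $f$ on $U$ corresponds to $e^{-v\zeta/n}f$ on $E\setminus\Sigma$. This gives line bundles $\kL_v$, depending holomorphically on $v\in\CC$, with $\kL_u\otimes\kL_v=\kL_{u+v}$. Sections are always written in the trivializations over $U$, as functions of a variable $x\in\DD$. We regard $(t,v,y)$ as parameters near the origin, and treat the two summands of $\kA=\kO\oplus\kA^\circ$ separately.

By semicontinuity, $\kA^\circ\otimes\kL_v$ has no cohomology on the fibres. So the residue at $y$ is an isomorphism from the direct image of $\kA^\circ\otimes\kL_v(y)$ to the trivial bundle with fibre $\fg$. Its inverse has the form $a\mapsto\rho^\circ\langle a\rangle$, where $\rho^\circ-\Omega/(x-y)$ is holomorphic with values in $\fg\otimes\fg$.

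Since $H^1(\kO_{E_t}(y))=0$, the direct image of $\kL_v(y)$ is invertible and commutes with base change. Choose a generator $f$ with $f|_{v=0}=1$. Write $f=c/(x-y)+h$, where $c=c(t,v,y)$ and $h$ are holomorphic. At $v=0$ we have $c=0$ and $h=1$. Differentiating the identity $\oint e^{-v\zeta/n}f\,dx=0$ gives $\partial_vc|_{v=0}=1/n$. Therefore $f/c-1/(x-y)-n/v$ is holomorphic, and
$$
\rho=\frac{f}{nc}\,\one\otimes\one+\rho^\circ
$$
has the required form. For small $v\ne0$ the sheaf $\kA\otimes\kL_v$ has no sections on $E_t$. For $a\in\fa$, the function $\psi^v_{y,a}=\rho(t;v;\,\cdot\,,y)\langle a\rangle$ is its unique section with a simple pole at $y$ of residue $a$. The claims on base change and on $\xi$ follow from this description.

The function $\tr(\psi^v_{y,a}\psi^{-v}_{x,b})$ on $E_t$ has poles at $x$ and $y$ only. The residue theorem gives $\tr\bigl(a\,\psi^{-v}_{x,b}(y)\bigr)+\tr\bigl(\psi^v_{y,a}(x)\,b\bigr)=0$, which is unitarity. Next, a comparison of residues shows that
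$$
\psi^{u+v}_{y_3,b}\,\psi^{-v}_{y_2,a}=\psi^u_{y_2,a'}+\psi^u_{y_3,b'},\qquad
a'=\psi^{u+v}_{y_3,b}(y_2)\,a,\quad b'=b\,\psi^{-v}_{y_2,a}(y_3).
$$
Evaluated at $y_1$ for all $a$ and $b$, this says that
$$
\rho^{13}(u+v)\rho^{12}(-v)=\rho^{12}(u)\rho^{23}(u+v)+\rho^{32}(-v)\rho^{13}(u).
$$
By unitarity $\rho^{32}(-v)=-\rho^{23}(v)$, and we obtain \eqref{E:AYBE}. This proves (a).

The classical limit of a unitary solution of \eqref{E:AYBE} is a unitary solution of \eqref{E:CYBE}, see \cite[Lemma 1.2]{P1} or \cite[Lemma 2.11]{BK}. As $r=\rho^\circ|_{v=0}$, we get (b).

Let $(a_i)$ and $(a^i)$ be dual bases of $\fg$. Then $\kappa=\sum_i\tr\bigl(r\langle a_i\rangle\,r\langle a^i\rangle\bigr)$ is, as a function of $x$, a section of $\kO_{E_t}(2y)$. The space of these sections is spanned by $1$ and the pull-back of $\wp(x-y)$ from $W_t$. Hence $\kappa-(n^2-1)\wp(x-y)$ is independent of $x$, and by symmetry also of $y$. This proves (c).

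The generators of $\fw(r)$ are sections of $\kA^\circ$ with poles along $\Sigma$, and such sections are determined by their principal parts. Together with Lemma \ref{L:W}, this gives (d).
\end{proof}

We say that $r$ \emph{comes from} $\kA$, or from $\kF$ if $\kA=\sEnd(\kF)$. This property is invariant under equivalence, since we may change $\xi$ and $\omega$.

\begin{remark}
Let $\kV$ be a relatively stable bundle on a fibration with irreducible fibres. Then $v\mapsto\kV\otimes\kL_v$ is a local parametrization of the relative moduli space, and in this parametrization the tensor of \cite[Theorem 6.13]{BK} is $-\rho(t;v_1-v_2;y_1,y_2)$. So Theorem \ref{T:constr} contains that result. It also shows that dependence on $v_1-v_2$ alone can be achieved in families, which was left open in \cite[Remark 7.7]{BK}.
\end{remark}

\section{From a degeneration to a genus one fibration}\label{S:conv}

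\subsection{Reflexive sheaves}

\begin{theorem}\label{T:conv}
Let $r$ be a degeneration over $T$, and let $W$ be the Weierstra\ss{} fibration with the coefficients $g_2,g_3$ of \eqref{E:kappa}.
\begin{enumerate}
\item[(a)] The family $r$ comes from an admissible algebra $\kA$ on $W$.
\item[(b)] If $T$ is normal, then $W$ is normal, $\kA$ is reflexive, and the trace form of $\kA$ is perfect in codimension one.
\item[(c)] If $T$ is irreducible, then after a finite surjective base change we have $\kA\cong\sEnd(\kF)$ for a reflexive sheaf $\kF$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $r$ is normalized. We construct the sheaves on $W$ viewed as a projective scheme over $R$, and then pass to analytic sheaves.

(a) Filter $O=R[\wp,\wp']$ and the algebra $A=A(r)$ of Lemma \ref{L:alg} by the order of the pole. With $z=x^{-1}$ we have
$$
\operatorname{gr}O=R[z^2,z^3],\qquad \operatorname{gr}A=R\otimes\bigl(\CC\one\oplus\fg z\oplus\fa z^2\oplus\fa z^3\oplus\cdots\bigr).
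$$
The second module is free of finite rank over $R[z^2]$. Hence $A$ is free of finite rank over $R[\wp]$, and the Rees algebra of $A$ is finite over that of $O$ and free over $R$. It defines a coherent $R$-flat algebra $\kA$ on $W$, the projective spectrum of the Rees algebra of $O$. The trace maps $A$ to $O$, so it induces $\tr:\kA\to\kO$.

In degrees at least two, $\operatorname{gr}A$ equals $\fa\otimes\operatorname{gr}O$. Therefore $\kA$ is locally free along $\Sigma$, and Laurent expansion gives the isomorphism $\xi$. The cohomology of $\kA^\circ$ on $W_0$ is the kernel and cokernel of $\fw(r_0)\oplus\fg[[x]]\to\fg((x))$, so it vanishes. By semicontinuity, $\kA$ is admissible. Its classical limit $r'$ satisfies $\fw(r')=\fw(r)$ by Theorem \ref{T:constr}(d). So $r$ and $r'$ have the same Taylor coefficients in $y$, and $r'=r$.

(b) The scheme $W$ is flat over $R$ with Cohen--Macaulay fibres. As $\Delta\ne0$, it is smooth over $R$ outside a subset of codimension two. Hence it is normal. The sheaf $\kA$ is reflexive because it is locally free along $\Sigma$ and $A$ is free over $R[\wp]$.

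A prime divisor which does not dominate $\operatorname{Spec}R$ is a union of fibres. It meets $\Sigma$, so the trace form is perfect at its generic point. On the generic fibre, $\kA$ is a vector bundle of Euler characteristic zero, hence of degree zero. The discriminant of the trace form is a non-zero section of a line bundle of degree zero, so it has no zeros there.

(c) We may assume that $T$ is normal. Let $K$ be the fraction field of $R$. By Tsen's theorem, the generic stalk of $\kA$ becomes a matrix algebra after a finite extension of $K$. The integral closure of $R$ in this extension is the local ring of a normal germ which is finite and surjective over $T$. We replace $T$ by this germ.

Now $\kA$ is a subsheaf of the constant sheaf $\Mat_{n\times n}(K(W))$. Let $\kF$ be the reflexive hull of the $\kA$-submodule of $K(W)^n$ generated by the standard basis. Then $\kA\subset\sEnd(\kF)$. Since $W$ is normal, the sections of $\sEnd(\kF)$ have regular trace. So $\sEnd(\kF)$ lies in the dual of $\kA$ with respect to the trace form. By (b), this dual is $\kA$.
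\end{proof}

In particular, every degeneration lifts to a holomorphic family of solutions of \eqref{E:AYBE}. There is also a converse for such families.

\begin{corollary}
Let $\rho'(t;v;y)=\one\otimes\one/v+P/y+\text{holomorphic terms}$ be a family of unitary solutions of \eqref{E:AYBE}, where $y$ stands for the difference of the last two variables. Suppose that its classical limit $r$ is a degeneration. Then $\rho'=e^{c(t)vy}\rho$, where $c\in R$ and $\rho$ is attached to the algebra $\kA$ of Theorem \ref{T:conv}.
\end{corollary}

\begin{proof}
The elliptic members of $r$ are normalized, hence so is $r$. Let $r_t$ be elliptic. The sections of $\kA\otimes\kL_v$ on $W_t$ are the functions with $f(y+\gamma)=e^{v\eta_\gamma/n}M_\gamma f(y)$, where $\eta_\gamma$ is the quasi-period of $\zeta$. This condition is invariant under translations, so $\rho_t$ depends on the difference of its last two variables only.

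If $a\in\fg$ and $a\otimes\one+\one\otimes a$ commutes with $r_t$, then $a$ is $M$-invariant, so $a=0$. In this situation two unitary lifts of $r_t$ with polar term $\one\otimes\one/v$ differ by a factor $e^{cvy}$, see \cite[Theorem 6]{P1}. The constant $c$ is read off from a Laurent coefficient of $\rho'-\rho$. It is thus holomorphic in $t$, and the identity extends to all $t$.
\end{proof}

\subsection{Vector bundles on minimal elliptic surfaces}

\begin{theorem}\label{T:minimal}
Let $r$ be a degeneration over $(\CC,0)$ with $\ord g_2<4$ or $\ord g_3<6$. This holds in particular if $\ord\Delta<12$. Then $r$ comes from a vector bundle on the minimal resolution $\pi:E\to W$.
\end{theorem}

\begin{proof}
The Weierstra\ss{} equation is minimal, so $W$ is smooth or has one rational double point \cite{Mi}. Hence $\pi$ is crepant, $R\pi_*\kO_E=\kO_W$, and $E$ is a genus one fibration.

A reflexive sheaf on a smooth surface is locally free. So, by Theorem \ref{T:conv}(b), $\kA$ is locally free with perfect trace form on the smooth part of the surface $W$. Its fibres there are semisimple. Semisimple algebras are rigid, so all of them are isomorphic to $\fa$. Thus $\kA$ is an Azumaya algebra on the smooth part.

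Write the singularity as $(\CC^2,0)/G$, with $G\subset\mathrm{SL}_2(\CC)$ finite. By the same argument, the reflexive pull-back of $\kA$ to $(\CC^2,0)$ is a $G$-equivariant Azumaya algebra. The action of a finite group can be linearized near a fixed point. So this algebra is $\End(N)\otimes\kO$ for a projective representation $N$ of $G$. Since $H^2(G,\CC^*)=0$, we may take $N$ to be a linear representation. Near the singular point we then have $\kA\cong(\End(N)\otimes\kO)^G$.

By the McKay correspondence \cite{KV}, the tautological bundle $\mathcal N$ of $N$ on the resolution satisfies $R\pi_*\sEnd(\mathcal N)=(\End(N)\otimes\kO)^G$. Gluing $\sEnd(\mathcal N)$ to $\kA$, we obtain an Azumaya algebra $\widetilde\kA$ on $E$ with $R\pi_*\widetilde\kA=\kA$. Over a small disc we have $H^2(E,\kO)=0=H^3(E,\ZZ)$, hence $H^2(E,\kO^*)=0$. It follows that $\widetilde\kA=\sEnd(\kV)$ for a vector bundle $\kV$. Finally, $Rp_*\Ad(\kV)=Rp_*\kA^\circ=0$. So $\kV$ is admissible, and it defines the same family as $\kA$.
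\end{proof}

\section{Trigonometric degenerations}\label{S:trig}

Put $\varpi=2\pi\sqrt{-1}$, and let $C$ be the automorphism of $\fa$ given by $C(e_{ij})=e^{(j-i)\varpi/n}e_{ij}$. Let $\fg_l\subset\fg$ be its eigenspace for the eigenvalue $e^{l\varpi/n}$, so that $\Omega_l\in\fg_l\otimes\fg_{-l}$. Let $Q=\{\bq\in\CC^n : |q|<1\}$.

\subsection{The universal families}

\begin{lemma}\label{L:fourier}
The series \eqref{E:univ} defines a normalized family of $r$-matrices over $Q$. As $d$ varies, its members with $q\ne0$ are exactly the elliptic solutions $r(y)$ for which $\varpi$ is a primitive vector of $\Gamma$ and $M_\varpi=C$. Their lattice is $\Gamma=\ZZ\varpi+\ZZ\log q$.
\end{lemma}

\begin{proof}
Since $d$ is coprime to $n$, we have $q_{i,l,m}=q^N\cdot(\text{a monomial of degree}<n^2)$ with $N>lm/n-n$. So the series converges locally uniformly for $|\operatorname{Re}y|<-\log|q|$.

Let $r$ be an elliptic solution as in the statement. Choose a basis $\varpi,\gamma$ of $\Gamma$ with $\operatorname{Re}\gamma<0$, and put $q=e^\gamma$. The centralizer of $C$ in $\PGL_n(\CC)$ is generated by $S$ and the diagonal matrices. By Theorem \ref{T:BD}, the possible automorphisms $M_\gamma$ are therefore given by
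\begin{equation}\label{E:Mgamma}
e^{\gamma/n}M_\gamma^{-1}(e_{i,i+1})=q_i\,e_{i+d,\,i+d+1},
\end{equation}
where $d$ is coprime to $n$ and $\prod q_i=q$.

Let $a\in\fg_k$. As $r$ is invariant under $C\otimes C$, the function $r\langle a\rangle$ takes values in $\fg_k$. It has Fourier expansions $\sum_{l\equiv k}\theta_l(a)e^{ly/n}$ for $\log|q|<\operatorname{Re}y<0$ and $\sum_{l\equiv k}\theta'_l(a)e^{ly/n}$ for $0<\operatorname{Re}y<-\log|q|$. The residue at $0$ gives $\theta'_l-\theta_l=1$. Equation \eqref{E:quasi} gives $\theta'_l=\Psi_l\theta_l$, where $\Psi_l=e^{l\gamma/n}M_\gamma^{-1}$. Hence $\theta_l=(\Psi_l-1)^{-1}$ on $\fg_l$, that is,
$$
\theta_0=-(1-S^d)^{-1},\qquad \theta_l=-\sum_{m\ge0}\Psi_l^m,\qquad \theta_{-l}=\sum_{m\ge1}\Psi_{-l}^{-m}\qquad(l>0).
$$
By \eqref{E:Mgamma} we have
$$
\Psi_l^m(e_{i,i+l})=q_{i,l,m}\,e_{i+md,\,i+md+l},\qquad \Psi_{-l}^{-m}(e_{i+md+l,\,i+md})=q_{i,l,m}\,e_{i+l,\,i}.
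$$
The terms with $m=0$ add up to the first sum in \eqref{E:univ}. Thus $r=r^d_\bq$. By continuity, the members with $q=0$ are normalized $r$-matrices as well.
\end{proof}

The proof shows that the parameters can be recovered from the Fourier expansion in the left strip:
\begin{equation}\label{E:recover}
\theta_0=-(1-S^d)^{-1},\qquad \tr\bigl(\theta_1(e_{i,i+1})\,e_{i+d+1,\,i+d}\bigr)=-\frac{q_i}{1-q}.
\end{equation}

\begin{theorem}\label{T:trig}
Let $r$ be a degeneration over $T$ whose limit is not rational. Then $r$ is equivalent to $r^d_{\bq(t)}$ for some $d$ and some holomorphic map $\bq:T\to Q$.
\end{theorem}

\begin{proof}
We may assume that $r$ is normalized. Let $E_4,E_6$ be the Eisenstein series. The map
$$
(\lambda,q)\mapsto\bigl(\lambda^4E_4(q)/12,\ -\lambda^6E_6(q)/216\bigr)
$$
from $\CC^*\times\{|q|<1\}$ to $\CC^2\setminus\{0\}$ is surjective. It is locally biholomorphic, because its Jacobian is a non-zero multiple of $\lambda^9(E_4^3-E_6^2)/q$. Hence, after a rescaling, there is a holomorphic function $q(t)$ such that $\wp$ has the lattice $\ZZ\varpi+\ZZ\log q(t)$, or $\ZZ\varpi$ if $q(t)=0$. For small $\delta>0$, the function $\wp$ is then holomorphic on $T\times\Pi$, where $\Pi=\{-\delta<\operatorname{Re}y<0\}$.

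By Lemma \ref{L:alg}, $r''\langle a\rangle-2\wp\,r\langle a\rangle$ lies in $\fw(r)$. Its pole has order at most two. So there are $\Lambda_0,\Lambda_1\in\End(\fg)\otimes R$ such that
$$
r''\langle a\rangle=2\wp\,r\langle a\rangle+r'\langle\Lambda_1a\rangle+r\langle\Lambda_0a\rangle\qquad\text{for all }a\in\fg.
$$
This linear differential equation continues $r$ holomorphically to $T\times\Pi$.

Fix $y_0\in\Pi$ so close to $0$ that $a\mapsto r(t;y_0)\langle a\rangle$ is invertible. The equation $r(t;y_0+\varpi)=(C_t\otimes1)r(t;y_0)$ defines a holomorphic map $t\mapsto C_t\in\End(\fg)$. If $r_t$ is elliptic, then $C_t=M_\varpi$, which is conjugate to $C$ in $\PGL_n(\CC)$ by Theorem \ref{T:BD}. This conjugacy class is a closed submanifold of $\End(\fg)$, so it contains all $C_t$. The orbit map has local sections. After a gauge transformation independent of $y$, we therefore have $C_t=C$ for all $t$.

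By Lemma \ref{L:fourier}, each elliptic member now equals some $r^d_\bq$ with $q=q(t)$. The Fourier coefficients $\theta_l$ on $\Pi$ are holomorphic on all of $T$. The first formula in \eqref{E:recover} determines $d$ modulo $n$, so $d$ is the same for all elliptic members near $t=0$. The second formula extends each $q_i$ to a holomorphic function on $T$. The equalities $\prod q_i(t)=q(t)$ and $r_t=r^d_{\bq(t)}$ hold on a dense set, hence everywhere.
\end{proof}

For a proper subset $I\subset\ZZ/n$, let $r^d_I$ be the solution $r^d_\bq$ with $q_i=1$ for $i\in I$ and $q_i=0$ otherwise. In this case \eqref{E:univ} is a finite sum.

\begin{corollary}\label{C:list}
A trigonometric $r$-matrix is a limit of elliptic ones if and only if it is equivalent to some $r^d_I$.
\end{corollary}

\begin{proof}
By Lemma \ref{L:fourier} and Theorem \ref{T:trig}, the trigonometric limits are the $r^d_\bq$ with $q=0$. Conjugation by a diagonal matrix multiplies $e_{i,i+1}$ by $u_i$, where the $u_i$ are arbitrary subject to $\prod u_i=1$. It replaces $q_i$ by $q_iu_{i+d}/u_i$. Since $d$ generates $\ZZ/n$, the factors $u_{i+d}/u_i$ can be any numbers with product one. If one $q_i$ vanishes, all non-zero $q_j$ can thus be made equal to $1$.
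\end{proof}

\begin{remark}
For $n\ge3$, the solution $\sum_{l=1}^ne^{ly/n}\Omega_l/(e^y-1)-\frac12\Omega_n$ with symmetric Cartan part is not a limit of elliptic ones. Indeed, it is invariant under $C\otimes C$ and $S\otimes S$, hence normalized, and it has $\theta_0=-\frac12$. This value is preserved by constant conjugations and by the rescaling $\lambda=-1$, and it differs from $-(1-S^d)^{-1}$. The familiar limit $r^d_\varnothing$ differs from this solution by a constant twist.
\end{remark}

\subsection{A vector bundle on a smoothing of a Kodaira cycle}

Near the nodes, the following bundle is the tilting bundle of \cite{VdB}.

\begin{proposition}\label{P:tate}
Near any point of $Q$, the family $r^d_\bq$ comes from a vector bundle on a genus one fibration. If exactly $m\ge1$ of the $q_i$ vanish, the fibre over $\bq$ is a Kodaira cycle of type $\mathrm I_m$.
\end{proposition}

\begin{proof}
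Fix $\varrho>1$ and work over the open set $|q|<\varrho^{-2}$. Put $c_i=q_0\cdots q_{i-1}$, with $c_0=1$. Let $N$ be the blow-up of
$$
\{(z,w,\bq) : zw=q,\ |z|<\varrho,\ |w|<\varrho\}
$$
in the ideals $(z,c_i)$, $0<i<n$. It is a manifold, covered by $n$ charts $z_jw_j=q_j$ in which $z=c_jz_j$ and $w=w_jq_{j+1}\cdots q_{n-1}$. The open subsets $Z=\{|z|>\varrho^{-1}\}$ and $Z'=\{|w|>\varrho^{-1}\}$ are disjoint families of annuli. Identify the point of $Z$ with coordinate $z$ and the point of $Z'$ with $w=1/z$, whose $z$-coordinate is $qz$. The result is a genus one fibration $E$ with the stated fibres. We take $\omega=dz/z$, $\Sigma=\{z=1\}$ and $y=\log z$.

The sheaf $\bigoplus_{i=0}^{n-1}(z,c_i)\kO_N\cdot b_i$ is a vector bundle on $N$, with frames $(b_i)$ over $Z$ and $(c_ib_i)$ over $Z'$. Define $b_i$ for all $i\in\ZZ$ by $b_{i-n}=zb_i$. Gluing $c_ib_i$ over $Z'$ to $b_{i+d}$ over $Z$, we obtain a vector bundle $\kV$ on $E$. Near $\Sigma$ we use the frame $(e^{iy/n}b_i)_{i\in\ZZ/n}$.

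In this frame, the endomorphism which sends $b_{i+1}$ to $b_i$ is $e^{y/n}e_{i,i+1}$. For $q\ne0$, the gluing transforms it into $q_ie^{y/n}e_{i+d,i+d+1}$. Hence the sections of $\sEnd(\kV)$ on a smooth fibre are the functions which are quasi-periodic with respect to $M_\varpi=C$ and the automorphism $M_\gamma$ of \eqref{E:Mgamma}. So $\kV$ is simple on these fibres, and its $r$-matrix is $r^d_\bq$ by Theorem \ref{T:constr}(b). It remains to show that $\kV$ is simple on all fibres.

Locally on the base, $Rp_*\Ad(\kV)$ is represented by a square matrix. Its determinant vanishes exactly where $\kV$ is not simple. This locus is therefore a union of hyperplanes $q_i=0$.

By Cramer's rule, the derivatives of $r^d_\bq\langle a\rangle$ are meromorphic sections of $\Ad(\kV)$ on $E$. Their poles lie on $\Sigma$ and on the divisors $p^{-1}\{q_i=0\}$. Each of the latter is irreducible and meets $\Sigma$, and near $\Sigma$ formula \eqref{E:univ} shows that there is no pole along it. Consequently, every principal part along $\Sigma$ is realized by a section of $\Ad(\kV)$ without other poles. On an irreducible fibre this means that $H^1(\Ad\kV)=0$. The general fibre over $q_i=0$ is irreducible, so the determinant has no zeros.
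\end{proof}

Together with Theorems \ref{T:minimal} and \ref{T:trig}, this proves part (3) of the Main Theorem.

\section{Rational degenerations}\label{S:rat}

\subsection{Sheaves on the cone over an elliptic curve}\label{SS:cone}

Let $(X,o)$ be an elliptic curve with invariants $g_2,g_3$, and let $W\to\CC$ be the Weierstra\ss{} fibration with coefficients $u^4g_2$ and $u^6g_3$. Its discriminant has order $12$ at $u=0$. Over $u\ne0$ it is the product $X\times\CC^*$, so it extends to a fibration $p:\overline W\to\PP^1$ which is trivial near $\infty$.

The surface $W\setminus\Sigma$ is the affine cone with coordinate ring $\bigoplus_ku^kH^0(X,\kO(ko))$. Its vertex is the cusp of $W_0$. Outside the vertex there is a projection $\overline W\dashrightarrow X$, given near $\Sigma$ by $(u,y)\mapsto uy$. For a vector bundle $H$ on $X$, let $\widetilde H$ be the reflexive extension of its pull-back. Such sheaves were studied by Kahn \cite{Ka}. They are flat over $\PP^1$, and $\sHom(\widetilde G,\widetilde H)$ is the sheaf attached to $\sHom(G,H)$.

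On the cone, $\widetilde H$ is given by the module $\bigoplus_{k\in\ZZ}u^kH^0(H(ko))$. So its restriction to $W_0\setminus\Sigma$ is given by the torsion free module of leading terms
$$
\bigoplus\nolimits_kH^0(H(ko))/H^0(H((k-1)o))\ \subset\ H|_o[y,y^{-1}].
$$
Suppose that $H^0(H(-o))=0=H^1(H(o))$. Then this module is
\begin{equation}\label{E:gr}
H^0(H)\ \oplus\ N_H\,y^{-1}\ \oplus\ y^{-2}H|_o[y^{-1}],
\end{equation}
where $N_H\subset H|_o$ is the space of residues of sections of $H(o)$, and $H|_o/N_H=H^1(H)$. It follows that
\begin{equation}\label{E:coh}
H^i(\widetilde H|_{W_0})=H^i(H),\qquad p_*\widetilde H=H^0(H)\otimes\kO_{\PP^1},\qquad R^1p_*\widetilde H=H^1(H)\otimes\kO_{\PP^1}(-1).
\end{equation}
For the last two equalities, note that $R^1p_*\widetilde H(\Sigma)=0$ and $\kO(\Sigma)|_\Sigma=\kO(-1)$. The restriction map $p_*\widetilde H(\Sigma)\to H|_o\otimes\kO(-1)$ has kernel $H^0(H)\otimes\kO$ and image $N_H\otimes\kO(-1)$.

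\subsection{A degeneration which does not come from a vector bundle}

\begin{theorem}\label{T:counter}
There is an admissible sheaf of rank $205$ on $W$, over a small disc, whose family of $r$-matrices does not come from a vector bundle on any genus one fibration. This remains true after any non-constant base change $(\CC,0)\to(\CC,0)$.
\end{theorem}

\begin{proof}
For $i=1,2,3$ let $G_i$ be a stable bundle of rank $5$ and degree $i$ on $X$, and put $\kF_i=\widetilde G_i$. The bundle $H_{ij}=\sHom(G_i,G_j)$ is semistable of slope $(j-i)/5$, so \eqref{E:coh} applies to it. The number $h^0(H_{ij})=h^1(H_{ji})$ equals $5(j-i)$ for $i<j$, equals $1$ for $i=j$, and vanishes for $i>j$. For $(a_1,a_2,a_3)=(1,-2,1)$ we get
\begin{equation}\label{E:neg}
\sum_{i,j}a_ia_j\,h^0(H_{ij})=\sum_{i,j}a_ia_j\,h^1(H_{ij})=6-10-10+10=-4.
\end{equation}

\smallskip\noindent\underline{Step 1}. We construct the sheaf. Consider sheaves which are locally direct sums of copies of the $\kF_i$. For two such sheaves, write $\Hom_0(\kF',\kF'')$ and $\Ext_0(\kF',\kF'')$ for $H^0$ and $H^1$ of the torsion free sheaf $\sHom(\kF',\kF'')|_{W_0}$. Locally split exact sequences give long exact sequences of these groups.

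Suppose that $\Hom_0(\kF',\kF')=\Hom_0(\kF'',\kF'')=\CC$ and $\Hom_0(\kF',\kF'')=0$. Put $V=\Ext_0(\kF',\kF'')$. Over a small disc, the classes in $V$ lift to $H^1(\sHom(\kF',\kF''))$. So there is a locally split extension
$$
0\to\kF''\otimes V^*\to\kF\to\kF'\to0
$$
whose class restricts to the identity of $V$. We claim that $\Hom_0(\kF,\kF)=\CC$.

By construction, $\Hom_0(\kF,\kF'')=0$. For any non-zero $f\in\Hom_0(\kF'',\kF')$ there is a principal part $g$ of $\sHom(\kF',\kF'')|_{W_0}$ at $\Sigma$ with $\res\tr(gf)\,dy\neq0$. Hence the connecting map $\Hom_0(\kF'',\kF')\to\Ext_0(\kF'',\kF'')\otimes V^*$ is injective. It follows that every element of $\Hom_0(\kF,\kF)$ preserves $\kF''\otimes V^*$ and induces a scalar on $\kF'$. After subtracting this scalar, it lies in $\Hom_0(\kF,\kF'')\otimes V^*=0$. This proves the claim.

Apply this first to $(\kF_3,\kF_2)$, and then to the resulting sheaf and $\kF_1$. We obtain a sheaf $\kF$ which is locally isomorphic to $\kF_3\oplus\kF_2^{5}\oplus\kF_1^{35}$ and has $\Hom_0(\kF,\kF)=\CC$. The Euler characteristic of $\sEnd(\kF)|_{W_0}$ is zero. So $\kF$ is admissible, of rank $205$.

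\smallskip\noindent\underline{Step 2}. Make a base change $u=s^k$ with $k\geq1$, keeping the notation. Suppose that the family of $\kF$ also comes from a vector bundle $\kV$ on a genus one fibration $E$. By Theorem \ref{T:constr}(c) and (d), the Weierstra\ss{} model of $E$ is $W$, and $\pi_*\sEnd(\kV)=\sEnd(\kF)$ as algebras. Moreover $R^1\pi_*\sEnd(\kV)=0$, because $\Sigma$ is relatively ample on $W$ and $\sEnd(\kV)(m\Sigma)$ has no $H^1$ on the fibres for $m\geq1$.

The map $\pi$ is an isomorphism over $s\neq0$. Indeed, the reduced component $Z\subset E_s$ which meets $\Sigma$ maps isomorphically to the elliptic curve $W_s$. Its dualizing sheaf is the annihilator in $\kO_{E_s}$ of the ideal of $Z$. This annihilator thus contains a non-zero global function, which is a constant. So $Z=E_s$.

The right $\sEnd(\kF)$-module $\sHom(\kF,\kF_i)$ is locally generated by an idempotent of $\sEnd(\kF)$. Therefore
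$$
\kV_i=\pi^*\sHom(\kF,\kF_i)\otimes_{\pi^*\sEnd(\kF)}\kV
$$
is, locally over $W$, a direct summand of $\kV$. It is a vector bundle of rank $5$, and $R\pi_*\sHom(\kV_i,\kV_j)=\sHom(\kF_i,\kF_j)$, compatibly with composition.

Glue $E$ to $\overline W\setminus W_0$. This gives a compact integral surface $\overline E$. The sheaves $\sHom(\kV_i,\kV_j)$ and $\sHom(\kF_i,\kF_j)$ glue to vector bundles $\kH_{ij}$ on it. Put $\alpha=\sum a_ia_j[\kH_{ij}]$. By \eqref{E:coh} and \eqref{E:neg},
\begin{equation}\label{E:chi}
\chi(\overline E,\alpha)=\sum_{i,j}a_ia_j\bigl(h^0(H_{ij})-(1-k)\,h^1(H_{ij})\bigr)=-4k.
\end{equation}

\smallskip\noindent\underline{Step 3}. Let $\nu:Y\to\overline E$ be a resolution. The surface $Y$ is bimeromorphic to $X\times\PP^1$, hence projective. The class $\beta=\sum a_i\,\nu^*[\kH_{1i}]$ has rank zero, and it has degree zero on the general fibre. By the Hodge index theorem, $c_1(\beta)^2\le0$.

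Composition gives isomorphisms $\kH_{11}\otimes\kH_{ij}\cong\kH_{1i}^\vee\otimes\kH_{1j}$, so $\nu^*([\kH_{11}]\cdot\alpha)=\beta^\vee\cdot\beta$. Hence the Chern character of $\nu^*\alpha$ is $-c_1(\beta)^2/25$, and Riemann--Roch gives $\chi(Y,\nu^*\alpha)\ge0$.

We also see that $\alpha$ has rank zero, and degree zero on every curve in $\overline E$. The cone of $\kO\to R\nu_*\kO_Y$ is supported in dimension at most one. Therefore $\chi(\overline E,\alpha)=\chi(Y,\nu^*\alpha)\ge0$, which contradicts \eqref{E:chi}.
\end{proof}

This completes the proof of the Main Theorem.

\subsection{Rational solutions attached to commutative algebras}

Let $B$ be a commutative algebra with basis $b_1=1,b_2,\dots,b_n$. We identify $\End_\CC(B)$ with $\fa$, and regard $B$ as a subalgebra of $\fa$ through multiplication. Let $B^\perp$ be its orthogonal complement for the trace form. Let $\fp\subset\fa$ be the stabilizer of the line $\CC b_1$, and $\fn=\fp^\perp=\langle e_{12},\dots,e_{1n}\rangle$. Put $\eta(y)=\operatorname{diag}(y,1,\dots,1)$.

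Define a sheaf of algebras $\kA_B$ on the cuspidal cubic by taking
$$
B\oplus B^\perp y^{-1}\oplus y^{-2}\fa[y^{-1}]\quad\text{outside }y=0,\qquad
\fn\,y^{-1}\oplus\fp\oplus y\,\fa\{y\}\quad\text{at }y=0.
$$
The second algebra is $\eta^{-1}\fa\{y\}\eta$, and we put $\xi=\Ad\eta$. We have $B\cap\fp=\CC\one$, $B+\fp=\fa$ and hence $B^\perp\oplus\fn=\fg$. So $\kA_B$ is admissible. Its $r$-matrix is
\begin{equation}\label{E:rB}
r_B(x,y)=\Ad\bigl(\eta(x)\otimes\eta(y)\bigr)\left(\frac{\Omega}{x-y}+\sum_{i=2}^n\Bigl(\frac{\pr(b_i)\otimes e_{1i}}{y}-\frac{e_{1i}\otimes\pr(b_i)}{x}\Bigr)\right).
\end{equation}
To see this, contract the expression in brackets with $a\in\fg$ and view it as a function of $x$. At $x=0$ its residue lies in $\fn$, and its constant term $\bigl(\pr(a(b_1))-a\bigr)/y$ lies in $\fp$. At $x=\infty$ its constant term lies in $B$, and the coefficient $a-\sum_i\tr(b_ia)e_{1i}$ of $x^{-1}$ lies in $B^\perp$. Now apply Theorem \ref{T:constr}(b).

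The solutions $r_B$ are instances of Stolin's construction \cite{St}. Recall that $B$ is \emph{smoothable} if its multiplication table is a limit of tables of algebras isomorphic to $\CC^n$. We say that an elliptic $r$-matrix has \emph{degree one} if it comes from a simple bundle of degree one. The next proof uses elementary modifications of such bundles, in the spirit of \cite{FMW}.

\begin{theorem}\label{T:smooth}
The solution $r_B$ is the limit of a degeneration whose elliptic members have degree one if and only if $B$ is smoothable.
\end{theorem}

\begin{proof}
First let $B=\CC^n$. In the setting of Subsection \ref{SS:cone}, let $G$ be a direct sum of $n$ pairwise non-isomorphic line bundles of degree zero on $X$. Identify $G|_o$ with $B$ so that $\End(G)=B$. For $H=\sEnd(G)$, the module \eqref{E:gr} is $B\oplus B^\perp y^{-1}\oplus y^{-2}\fa[y^{-1}]$.

Let $\kF\supset\widetilde G$ be obtained by allowing simple poles along $\Sigma$ with residue in $\CC b_1$. Then $\sEnd(\kF)|_{W_0}=\kA_B$. So $\kF$ is admissible near $u=0$ and defines a degeneration $r_u$ with limit $r_{\CC^n}$. For $u\ne0$, the restriction of $\kF$ to $W_u\cong X$ is a simple bundle of degree one which contains $G$ with colength one at $o$.

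Now let $B$ be smoothable. By curve selection there is a holomorphic arc $B_s$ of multiplication tables with unit $b_1$ and $B_0=B$, together with isomorphisms $g(s):\CC^n\to B_s$ for $s\neq0$ which are meromorphic at $s=0$. As $g(s)$ fixes $b_1$, the matrix $\phi=\eta\,g(s)\,\eta^{-1}$ and its inverse are polynomial in $y$. This gauge transformation takes $r_{\CC^n}$ to $r_{B_s}$. Since $r_u-r_{\CC^n}$ is holomorphic and divisible by $u$, it takes $r_{s^N}$ to $r_{B_s}+O(s)$ for large $N$. By \eqref{E:rB}, this is a degeneration with limit $r_B$.

Conversely, let $r$ be a degeneration over $T$ as in the statement, and normalize it. For a hyperplane $H\subset\CC^n$ put $\fn_H=\{a\in\fa : \operatorname{im}a\subset H\subset\ker a\}$ and
$$
B_{t,H}=\CC\one\oplus r_t\langle\fn_H\rangle\ \subset\ A(r_t).
$$
This is the $n$-dimensional space of elements of $A(r_t)$ with at most a simple pole and with residue in $\fn_H$.

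Let $r_t$ be elliptic, coming from a simple bundle $V$ of degree one. Let $G_H\subset V$ be the subsheaf of sections whose value at the origin lies in $H$. Then $\End(G_H)\subset B_{t,H}$. By Atiyah's theorem \cite{At}, $V$ is determined by its determinant. So the first part of the proof shows that, for some $H$, the bundle $G_H$ is a sum of pairwise non-isomorphic line bundles of degree zero. This condition is Zariski open in $H$. Where it holds, we have $B_{t,H}=\End(G_H)\cong\CC^n$.

Thus $B_{t,H}$ is a subalgebra isomorphic to $\CC^n$ for a dense set of pairs $(t,H)$. The coordinates of an element of $B_{t,H}$ are read off from its residue and its constant term. By continuity, every $B_{t,H}$ is a subalgebra, and its multiplication table depends continuously on $(t,H)$. So all $B_{0,H}$ are smoothable.

Finally, $A(r_B)$ contains the $n$-dimensional algebra $\eta B\eta^{-1}$. Its elements have simple poles with residues in $\fn_H$ for $H=\langle b_2,\dots,b_n\rangle$. Since $r_0$ is gauge equivalent to $r_B$, one of the algebras $B_{0,H}$ is isomorphic to $B$.
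\end{proof}

\section{Summary}\label{S:sum}

In analytic terms, we have obtained the following.

\smallskip\noindent$\bullet$ Every holomorphic family of $r$-matrices for $\mathfrak{sl}_n(\CC)$ with a dense set of elliptic members is the classical limit of a holomorphic family of unitary solutions of the associative Yang--Baxter equation.

\smallskip\noindent$\bullet$ Near a member which is not rational, such a family is equivalent to a pull-back of \eqref{E:univ}. The trigonometric limits of elliptic $r$-matrices form the finite list $r^d_I$ of Corollary \ref{C:list}.

\smallskip\noindent$\bullet$ The rational solution \eqref{E:rB} is a limit of elliptic solutions of degree one exactly when $B$ is smoothable. All commutative algebras of dimension $n\le7$ are smoothable, while for each $n\ge8$ some are not \cite{CEVV}.

\smallskip
We have not given a list of all rational limits. Theorem \ref{T:conv} describes them in terms of reflexive sheaves, and Theorem \ref{T:smooth} shows that an explicit criterion for degree one would decide smoothability of finite algebras. Also, Theorem \ref{T:counter} is a statement about families. We do not know whether every single rational limit comes from a simple vector bundle on some, possibly non-reduced, curve with trivial dualizing sheaf.

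\end{document}
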